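\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\cl}{C\ell}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[One moment and all $p^j$-ranks]{The Cohen--Lenstra heuristics, one moment and all $p^j$-ranks under varying local conditions}
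\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delaunay and Jouhet derived the conjectural laws of the $p^j$-ranks of class groups and Selmer groups from infinitely many unproved moments. We show that when the local conditions vary at a fixed large set of primes, one moment modulo $p$ forces the whole law, for every $j$. This gives unconditional results. For $p=3$ or $5$ and any squarefree $M$ with enough prime factors, most elliptic curves over $\Q$ have the property that their $p^\ell$-Selmer groups, made transverse at the divisors of $M$, nearly follow Delaunay's law. For most quadratic fields, the $3$-parts of the class groups of localized orders nearly follow the Cohen--Lenstra law with any prescribed parameter $u$. The conjectures for the unmodified groups remain open.
\end{abstract}

\maketitle

\section{Introduction and notation}
\noindent
The heuristics of Cohen and Lenstra \cite{CL}, and their adaptation to elliptic curves by Delaunay \cite{De1}, predict both moments and probability laws. Extending work of Fouvry and Kl\"uners \cite{FK}, Delaunay and Jouhet \cite{DJ} proved that the moments determine the laws. Their argument needs all the moments, and for odd $p$ these are far out of reach over $\Q$. We show here how to obtain the complete laws from moments which can be estimated today. The price is that the local conditions defining the groups must vary at a finite set of primes. This set is arbitrary, provided it is large, and it does not depend on the field or on the curve.

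Throughout, $p$ is an odd prime, $\ell\geq1$ and $R=\Z/p^\ell\Z$. Constants may depend on $p$ and $\ell$. We write $\omega(m)$ for the number of prime factors of $m$, and $(a;q)_k=\prod_{0\leq i<k}(1-aq^i)$. A finite $R$-module $G$ is determined by the ranks $\rk_{p^j}(G)=\dim_{\F_p}p^{j-1}G/p^jG$ for $1\leq j\leq\ell$. Two probability laws are \emph{$\varepsilon$-close} if their total variation distance is at most $\varepsilon$.

Let $\mu_1\geq\cdots\geq\mu_\ell\geq\mu_{\ell+1}=0$ be integers, and put $|\mu|=\sum\mu_j$ and $(\mu|\mu)=\sum\mu_j^2$. For an integer $u\geq0$, let $P_u$ be the law giving the module with ranks $\mu_j$ the mass
$$
\frac{(1/p^{u+\mu_\ell+1};1/p)_\infty}{p^{(\mu|\mu)+u|\mu|}\prod_{j=1}^\ell(1/p;1/p)_{\mu_j-\mu_{j+1}}}.
$$
For $\delta\in\{0,1\}$, let $Q_\delta$ be the law giving the module with ranks $2\mu_j+\delta$ the mass
$$
\frac{(1/p^{2\delta+2\mu_\ell+1};1/p^2)_\infty}{p^{2(\mu|\mu)+(2\delta-1)|\mu|}\prod_{j=1}^\ell(1/p^2;1/p^2)_{\mu_j-\mu_{j+1}}}.
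$$

Quadratic fields $K$ are ordered by $|\disc K|$. We put $\delta_K=0$ if $K$ is imaginary and $\delta_K=1$ if $K$ is real.

\begin{conjecture}[\cite{CL,DJ}]\label{conj-cl}
Over the quadratic fields of a given signature, $\cl(K)\otimes R$ has the limiting law $P_{\delta_K}$.
\end{conjecture}

Davenport and Heilbronn \cite{DH} found the mean of $|\cl(K)[3]|$. The same moment is known for orders \cite{BV}, for ray class groups \cite{Va} and for rings of $S$-integers \cite{Kl}; see also \cite{Wo2}. These results do not determine a law. Smith \cite{Sm} obtains complete laws, but for quadratic fields his method concerns the prime $2$. Over $\F_q(t)$, the moments of Landesman and Levy \cite{LL} require $q$ to be large in terms of the moment. We refer to \cite{El} for a recent survey.

Let $\mathcal O_m$ be the order of conductor $m$ in $K$. Our first result is the following.

\begin{theorem}\label{th-cl}
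Let $p=3$, $\ell\geq1$, $u\geq0$ and $\varepsilon>0$. There is $t_0$ with the following property. Let $t\geq t_0$, and let $M$ be any product of at least $5t$ distinct primes congruent to $1$ modulo $3^\ell$. For a quadratic field $K$, choose $(m,n)$ uniformly among the pairs of coprime divisors of $M$, composed of primes split in $K$, such that
$$
\omega(m)=t,\qquad \omega(n)=t+u-\delta_K.
$$
Then, for all $K$ outside a set of upper density at most $\varepsilon$, such pairs exist and the law of $\Pic(\mathcal O_m[1/n])\otimes R$ is $\varepsilon$-close to $P_u$.
\end{theorem}

We turn to elliptic curves. For $z=(z_1,z_2)$, let $E_z$ be the curve $y^2=x^3+z_1x+z_2$, and call $\max(4|z_1|^3,27z_2^2)$ the height of $z$. Elliptic curves over $\Q$ are ordered by the least height of an integral equation of this shape.

\begin{conjecture}[\cite{De1,PR,DJ,BKLPR}]\label{conj-sel}
Over all elliptic curves $E/\Q$, the group $\sel_{p^\ell}(E)$ has the limiting law $\frac12(Q_0+Q_1)$.
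\end{conjecture}

In \cite{DJ} the ordering is by conductor. For the height, Bhargava and Shankar \cite{BS3,BS5} proved that $|\sel_p(E)|$ has the predicted mean when $p=3$ and $p=5$.

Call a prime $v>5$ \emph{admissible} for $E$ if $E$ has good reduction at $v$ and $E(\F_v)[p^\ell]\simeq R$. As recalled in Section~\ref{sec-sel}, the Kummer image in $H^1(\Q_v,E[p^\ell])$ then has a unique isotropic complement, which we call the \emph{transverse} subgroup. For squarefree $m$, define $\sel^m_{p^\ell}(E)\subseteq H^1(\Q,E[p^\ell])$ by the transverse condition at the admissible primes dividing $m$ and the Kummer condition elsewhere. Thus $m=1$ gives the usual Selmer group. At primes $v\equiv1\pmod{p^\ell}$ this is the modification used in Kolyvagin systems \cite{MR}. At primes $v\not\equiv\pm1\pmod p$ it is the one which occurs in level raising \cite{BD}.

\begin{theorem}\label{th-sel}
Let $p\in\{3,5\}$, $\ell\geq1$ and $\varepsilon>0$. There is $\omega_0$ with the following property. Let $M$ be any squarefree integer with $\omega(M)\geq\omega_0$, and choose $m$ uniformly among the divisors of $M$. Then, for all $E/\Q$ outside a set of upper density at most $\varepsilon$, the law of $\sel^m_{p^\ell}(E)$ is $\varepsilon$-close to $\frac12(Q_0+Q_1)$.
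\end{theorem}

\begin{corollary}
Let $\psi$ be any function tending to infinity.
\begin{enumerate}
\item Let $G$ be a finite abelian $3$-group. For a set of quadratic fields of density $1$, there are coprime $m,n\leq\psi(|\disc K|)$ with $\Pic(\mathcal O_m[1/n])[3^\infty]\simeq G$.
\item Let $p\in\{3,5\}$, $\delta\in\{0,1\}$, and let $G$ be a finite $R$-module. For a set of elliptic curves of density $1$, there is $m\leq\psi(\operatorname{height}E)$ with $\sel^m_{p^\ell}(E)\simeq R^\delta\oplus G\oplus G$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), take $\ell$ with $3^{\ell-1}G=0$. In both cases the group has positive mass for the limiting law. Apply the theorems and let $\varepsilon$ tend to $0$.
\end{proof}

\noindent
{\bf Remarks.}

\noindent
1- The closest earlier results fix the curve and let the auxiliary primes vary. This is the setting of the Markov chains of Swinnerton-Dyer \cite{SD} and Klagsbrun, Mazur and Rubin \cite{KMR}, recently revisited in \cite{KP}. Their source of randomness is the Chebotarev theorem, which even under GRH needs primes as large as a power of the logarithm of the height. Here the primes stay fixed while the height tends to infinity.

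\smallskip\noindent
2- The groups above are kernels of submatrices of one matrix of residue symbols. The test for quasirandomness by $4$-cycles, due to Chung, Graham and Wilson \cite{CGW} for graphs, evaluates this matrix on a single vector at a time. It is therefore controlled by a first moment. The Aldous--Hoover theorem then provides enough independence to pass from $\F_p$ to $R$, although we know nothing about the higher $p$-adic digits of the symbols.

\smallskip\noindent
3- The restrictions on $p$ are used only to prove Propositions~\ref{mom-cl} and~\ref{mom-sel}. For any other odd $p$, each theorem follows from the corresponding first moment alone.

\section{An auxiliary probabilistic tool}
\noindent
A bar denotes reduction modulo $p$, and $X[I,J]$ is the submatrix of $X$ with rows $I$ and columns $J$. We use two known limits as $w\to\infty$. The kernel of a uniform $(w+u)\times w$ matrix over $R$ converges in law to $P_u$ \cite{FW,Wo1}. The kernel of a uniform alternating matrix of size $w\equiv\delta\pmod2$ converges in law to $Q_\delta$ \cite{BKLPR}. These references treat cokernels, and the statements for kernels follow by duality. For the expressions in terms of ranks, see \cite{De2,DJ}.

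The next lemma is a variant, with a fixed border, of the universality theorems of Maples \cite{Ma}, Wood \cite{Wo1} and Nguyen and Wood \cite{NW}.

\begin{lemma}\label{indep}
Given $r,u\geq0$ and $\varepsilon>0$, there are $w$ and $s_0$ such that the following holds for $s\geq s_0$. Let $X$ be a random matrix over $R$ with rows $B\sqcup I\sqcup W$ and columns $B\sqcup I'\sqcup W'$, where
$$
|B|=r,\qquad |I|=|I'|=s,\qquad |W|=w+u,\qquad |W'|=w.
$$
Assume that the rows and columns indexed by $B$ are deterministic, and that $\bar X[B,I']$ and $\bar X[I,B]$ have rank $r$.
\begin{enumerate}
\item If the other entries are independent, and each is uniform modulo $p$, then the law of $\ker X$ is $\varepsilon$-close to $P_u$.
\item Let $u=0$, $I=I'$, $W=W'$, and let $X$ be alternating. If the other entries above the diagonal are independent, and each is uniform modulo $p$, then the law of $\ker X$ is $\varepsilon$-close to $Q_\delta$, where $\delta\equiv r+s+w\pmod 2$.
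\end{enumerate}
\end{lemma}
\begin{proof}
We treat both cases together. Put $X_0=X[B\cup I,B\cup I']$ and let $d$ be the corank of $\bar X_0$. The kernel of $\bar X[I,I']$ has expected cardinality at most $p+1$, so $\Ex(p^d)\leq p^r(p+1)$. Outside an event of probability $\varepsilon/2$, we therefore have $d\leq d_0$, with $d_0$ independent of $s$ and $w$. Condition on such an $X_0$.

Choose an invertible submatrix $X_1=X[J,J']$ of $X_0$ of size $r+s-d$. In the alternating case we can take $J=J'$, and this size is even. The kernel of $X$ is isomorphic to that of the Schur complement of $X_1$, which has the form
$$
\begin{pmatrix} Z&Y\\ Y'&C\end{pmatrix}.
$$
Here $Z$ is a fixed $d\times d$ matrix with $\bar Z=0$, and
$$
C_{ij}=X_{ij}-X[i,J']\,X_1^{-1}X[J,j]\qquad(i\in W,\ j\in W').
$$
The matrix $\bar Y$ is obtained by applying a basis of the left kernel of $\bar X_0$ to $\bar X[B\cup I,W']$. No nonzero vector of this kernel is supported on $B$, since $\bar X[B,I']$ has rank $r$. Hence $\bar Y$ is uniform, and likewise $\bar Y'$. Both have rank $d$ outside an event of probability at most $2p^{d_0-w}$.

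We claim that, for fixed $w$ and $s\to\infty$, the law of $(Y,Y',C)$ is $o(1)$-close to that of $(Y,Y',C^*)$. Here $C^*$ is uniform (alternating in case (2)) and independent of $(Y,Y')$. By Fourier inversion on a group of bounded order, it is enough to show that every character which is nontrivial in $C$ has mean $o(1)$.

Let $c\in R\setminus\{0\}$ be the coefficient of some $C_{ij}$ in such a character, where in case (2) we use the coordinates with $i<j$. Condition on all the independent entries except those of $x=X[i,J'\cap I']$ and $y=X[J\cap I,j]$. With $e(\theta)=\exp(2\pi \mathrm i\theta/p^\ell)$, the character becomes
$$
e\bigl(c\,xDy+\lambda(x)+\lambda'(y)\bigr),
$$
where $\lambda,\lambda'$ are affine and $D$ is obtained from $-X_1^{-1}$ by deleting at most $r$ rows and $r$ columns. In particular $\bar D$ has rank $\rho\geq s-d_0-r$.

If $\zeta\in R$ is uniform modulo $p$ and $\theta\neq0$, then no value of $\theta\zeta$ has probability greater than $1/p$. Hence $|\Ex\, e(\theta\zeta)|\leq\gamma$ for some $\gamma<1$ depending only on $R$. Given $y$, the mean over $x$ is a product of such means, with $\theta_k=c(Dy)_k+\text{constant}$. The equation $\theta_k=0$ confines $(Dy)_k$ to at most one class modulo $p$. For $\rho$ suitable indices $k$, these residues are independent and uniform. The mean of the character thus has modulus at most $(1/p+(1-1/p)\gamma)^\rho$. This proves the claim.

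Replace $C$ by $C^*$, and condition on $Y,Y'$ of rank $d$ modulo $p$. After changes of basis on $W$ and $W'$ (the same one in case (2)), we have $Y=(1_d\ \,0)$ and $Y'=\pm(1_d\ \,0)^{t}$, while $C^*$ remains uniform. The upper left block of size $2d$ is invertible, because $\bar Z=0$. Its Schur complement is the lower right block of $C^*$ plus a function of the remaining blocks. It is therefore uniform of size $(w+u-d)\times(w-d)$, or uniform alternating of size $w-d\equiv r+s+w\pmod2$. We conclude by taking first $w$ and then $s$ large.
\end{proof}

Put $e_p(x)=\exp(2\pi \mathrm ix/p)$. For a finite set $\cA$ and $y\in\F_p^{\cA}$, define the \emph{bias}
$$
\beta(y)=\Bigl|\frac1{|\cA|}\sum_{v\in\cA}e_p(y_v)\Bigr|.
$$
Let $A$ be a square matrix over $R$ indexed by $B\sqcup\cA$. We call $A$ \emph{$\eta$-quasirandom} if:
\begin{itemize}
\item for each $c\in\F_p^\times$, the mean of $\beta(c\bar A[\cA,v]-c\bar A[\cA,v'])^2$ over $(v,v')\in\cA^2$ is at most $\eta$;
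\item $\beta(y)^2\leq\eta$ for every nontrivial linear combination $y$ of the columns of $\bar A[\cA,B]$, or of the rows of $\bar A[B,\cA]$.
\end{itemize}
The terms with $v=v'$ show that $|\cA|\geq1/\eta$. Note that the definition involves only $\bar A$.

\begin{proposition}\label{quasi}
Given $r_0,u\geq0$ and $\varepsilon>0$, for every sufficiently large $k$ there is $\eta>0$ such that the following holds for all $\eta$-quasirandom $A$ with $|B|\leq r_0$.
\begin{enumerate}
\item If $S,T$ are uniform disjoint subsets of $\cA$ of sizes $k+u$ and $k$, then the law of $\ker A[B\cup S,B\cup T]$ is $\varepsilon$-close to $P_u$.
\item If $A$ is alternating and $T$ is a uniform subset of $\cA$ of size $k$, then the law of $\ker A[B\cup T,B\cup T]$ is $\varepsilon$-close to $Q_\delta$, where $\delta\equiv|B|+k\pmod2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $k$ and suppose that there is a sequence of counterexamples with $\eta\to0$. We may assume that $B$ is fixed. In each counterexample choose $v_1,v_2,\ldots$ independently and uniformly in $\cA$, put $v_i=i$ for $i\in B$, and form the array $(A_{v_iv_j})_{i,j\in B\sqcup\N}$. Along a subsequence these arrays converge in law to an array $X$, whose law is invariant under finite permutations of $\N$. Since $|\cA|\to\infty$, any fixed number of the $v_i$ are distinct with probability tending to $1$. It suffices to prove the conclusion, with $\varepsilon/2$, for the corresponding submatrices of $X$, when $k$ is large in terms of $r_0,u,\varepsilon$ only.

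The Aldous--Hoover theorem \cite[Theorem 7.22]{Ka} says that an array $(Y_{ij})_{i\neq j\in\N}$ with values in a finite set, whose law is invariant under simultaneous permutations of the indices, can be realized as
$$
Y_{ij}=f(\xi,\xi_i,\xi_j,\xi_{\{i,j\}}),
$$
where $f$ is measurable and all the $\xi$'s are independent and uniform on $[0,1]$. Apply it to $Y_{ij}=(X_{ij},X[i,B],X[B,i],X[B,B])$. Let $\mathcal G$ be generated by $\xi$ and the $\xi_i$. Given $\mathcal G$, variables $Y_{ij}$ attached to different unordered pairs are independent. An entry of $X$ with an index in $B$ is a coordinate of two such variables, so it is deterministic given $\mathcal G$.

For $c\in\F_p^\times$, write $\Ex(e_p(c\bar X_{ij})\mid\mathcal G)=g(\xi,\xi_i,\xi_j)$. In the limit, the first condition of quasirandomness gives
\begin{align*}
0&=\Ex\,e_p\bigl(c(\bar X_{13}-\bar X_{14}-\bar X_{23}+\bar X_{24})\bigr)\\
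&=\Ex\iint\Bigl|\int g(\xi,x,y)\overline{g(\xi,x,y')}\,dx\Bigr|^2dy\,dy'.
\end{align*}
For almost every $\xi$, the integral operator $\Gamma$ with kernel $g(\xi,\cdot,\cdot)$ thus satisfies $\Gamma^*\Gamma=0$. Hence $g=0$ almost everywhere. So $\bar X_{ij}$ is uniform given $\mathcal G$, for distinct $i,j\in\N$.

By de Finetti's theorem, the sequence $(\bar X[i,B])_{i\in\N}$ is a mixture of independent and identically distributed sequences. By the second condition, the nontrivial Fourier coefficients of the common law have mean square $0$. These vectors are therefore independent and uniform, and the same holds for the $\bar X[B,i]$. In each sequence, $s$ given terms span $\F_p^B$ with probability at least $1-p^{r_0-s}$.

Take $w$ from Lemma~\ref{indep} with $\varepsilon/4$, and put $s=k-w$. Conditionally on $\mathcal G$, the lemma applies outside an event of probability at most $2p^{r_0-s}$. This gives the required contradiction for large $k$.
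\end{proof}

We now describe how a first moment will be used. A \emph{datum} consists of a finite set $\cA$, a finite $R$-module $H$, and homomorphisms $a,b\colon H\to R^{\cA}$. We write $N=|\cA|$. On $H[p]$ we regard $a$ and $b$ as taking values in $\F_p^{\cA}$, through the identification $p^{\ell-1}x\mapsto\bar x$. For $J\subseteq\cA$, put
$$
V_J=\{h\in H[p]: a_v(h)=0\text{ for }v\notin J\},\qquad \Delta(J)=\sum_{0\neq h\in V_J}\beta(b(h))^2.
$$
Let $r=\dim V_\emptyset$, and let $\Delta_j$ be the mean of $\Delta(J)$ over the subsets of size $j$.

\begin{lemma}\label{datum}
\textup{(1)} Let a datum on $\cA$ be random. Suppose that, for all $x,y\in\F_p^{\cA}$, the expected number of nonzero $h\in H[p]$ with $(a(h),b(h))=(x,y)$ is at most $\lambda p^{-N}$. Then
$$
\Ex(p^r-1)\leq\lambda,\qquad \Ex(\Delta_j)\leq\lambda p^j/N.
$$
\textup{(2)} Let $\theta>0$ be small in terms of $r_0$, and let a datum satisfy
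\begin{equation}\label{good}
r\leq r_0,\qquad N\geq1/\theta,\qquad \Delta_{r_0+2}\leq\theta.
\end{equation}
Let $U$ be a uniform subset of $\cA$ of size $r$. With probability at least $1/2$, the map $(b_v)_{v\in U}\colon V_\emptyset\to\F_p^U$ is bijective. With probability at least $9/10$,
\begin{equation}\label{markov}
\frac1{N^2}\sum_{v,v'\in\cA}\Delta(U\cup\{v,v'\})\leq10\theta.
\end{equation}
\end{lemma}
\begin{proof}
For (1), sum over $y$ and over the $x$ supported on $J$, and note that $\beta(y)^2$ has mean $1/N$ on $\F_p^{\cA}$.

For (2), observe that $\Delta(J)$ increases with $J$, so $\Delta(\emptyset)\leq\theta$. For uniform $v$, the nontrivial Fourier coefficients of the law of $b_v\in\Hom(V_\emptyset,\F_p)$ are thus at most $\sqrt\theta$. Hence $r$ independent choices give a basis with probability at least $(1/p;1/p)_\infty-O_{r_0}(\sqrt\theta)>1/2$. Conditioning on the choices being distinct can only increase this probability. Finally, $U\cup\{v,v'\}$ can be enlarged at random to a uniform subset of size $r_0+2$, and \eqref{markov} follows from Markov's inequality.
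\end{proof}

\section{Class groups of quadratic orders}
\noindent
In this section $p=3$, and we discard $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$. Let $M$ be as in Theorem~\ref{th-cl}. Consider the family of fields $K$ with a given $\delta_K=\delta$ and a given splitting type at each prime dividing $M$. Partition the split primes dividing $M$ into three sets $S_0$, $T_0$ and $\cA$, with
\begin{equation}\label{balance}
|S_0|=|T_0|-\delta.
\end{equation}
Write $[T]$ for the product of the primes in a set $T$, and put
$$
H=\Hom\bigl(\Pic(\mathcal O_{[T_0\cup\cA]}[1/[S_0]]),R\bigr).
$$
For each $v\in\cA$, choose at random one of the two places of $K$ above $v$. Viewed as an id\`ele class character, $h\in H$ has a component $h_v\colon\Q_v^\times\to R$ at this place, and the component $-h_v$ at the other. Let $a_v(h)$ be the value of $h_v$ at a fixed generator of $\Z_v^\times\otimes R\simeq R$, and let $b_v(h)=h_v(v)$. This defines a datum. For disjoint $S,T\subseteq\cA$, we have
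\begin{multline}\label{pic}
\{h\in H: a_v(h)=0\text{ for }v\notin T,\ b_v(h)=0\text{ for }v\in S\}\\
=\Hom(\Pic(\mathcal O_m[1/n]),R)\simeq\Pic(\mathcal O_m[1/n])\otimes R,
\end{multline}
where $m=[T_0\cup T]$ and $n=[S_0\cup S]$.

The kernel of $\Pic(\mathcal O_{[T_0\cup\cA]})\to\cl(K)$ is the quotient of $\prod_{v\in T_0\cup\cA}\F_v^\times$ by the image of the units, which is generated by $\delta$ elements. Inverting $[S_0]$ imposes $|S_0|$ further relations. Since $|G[q]|=|G/qG|$ for finite abelian $G$, it follows from \eqref{balance} that
\begin{equation}\label{size}
|H|\geq|R|^N,\qquad |H[p]|\geq p^N.
\end{equation}

\begin{proposition}\label{mom-cl}
For all $x,y\in\F_3^{\cA}$, the number of nonzero $h\in H[3]$ with $(a(h),b(h))=(x,y)$ has mean $3^{-N}$ over the family.
\end{proposition}
\begin{proof}
We use the Davenport--Heilbronn theorem in the form of \cite[Theorem 8]{BST}. For each place $v$, let $\Sigma_v$ be a set of \'etale cubic $\Q_v$-algebras which, for large $v$, contains all those that are not totally ramified. Give an algebra $L$ the mass $|\disc L|_v/|\Aut L|$, or $1/|\Aut L|$ at infinity, and let $m_v$ be the mass of $\Sigma_v$. Then the number of cubic fields with these completions and absolute discriminant less than $X$ is asymptotic to
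$$
\tfrac12\,m_\infty\prod_{v<\infty}(1-1/v)m_v\cdot X.
$$
The analogous formula for quadratic fields holds without the factor $\frac12$.

By class field theory (see \cite[Section 5]{BV}), the pairs $\pm h$ of nonzero elements of $H[3]$ correspond to the cubic fields $L$ with quadratic resolvent $K$ which split completely at $S_0$ and are totally ramified only at primes of $T_0\cup\cA$. Counting $h$ instead of $L$ removes the factor $\frac12$. We have $\disc L=f^2\disc K$, where $f$ is the product of the totally ramified primes. Ordering by $\disc K$ therefore cancels the factors $v^{-2}$ in the masses at $v\mid f$.

It remains to divide each cubic mass by the corresponding quadratic mass. At infinity the ratio is $3^{-\delta}$. At a prime outside $S_0\cup T_0\cup\cA$ it is $1$. Indeed a quadratic field $K_v$ corresponds to $\Q_v\times K_v$, and the split algebra corresponds to $\Q_v^3$ and the unramified cubic field, with total mass $\frac16+\frac13=\frac12$.

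At $v\in S_0\cup T_0\cup\cA$, the ratio is $\frac13$ for $h_v=0$ and $\frac23$ for each pair $\pm h_v\neq0$. After the random choice of a place, each of the nine homomorphisms $\Q_v^\times\to\F_3$ thus has weight $\frac13$. All nine are allowed at $T_0$, and exactly one at each prime of $S_0\cup\cA$. The mean is $3^{-\delta+|T_0|-|S_0|-N}=3^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cl}]
It is enough to obtain $3\varepsilon$-closeness. Choose $r_0$ with $2p^{-r_0}<\varepsilon^2/4$, then $k$ and $\eta$ as in Proposition~\ref{quasi}, and then $\theta>0$ sufficiently small. Finally take $t$ large.

A prime $v$ splits with density $v/(2v+2)$, independently for different primes. Outside a set of fields of density at most $\varepsilon/2$, at least $\frac9{20}\omega(M)$ of the primes dividing $M$ therefore split. For such a field we choose $(m,n)$ in two steps. First choose disjoint sets $T_0$ and $S_0$ of split primes, of sizes $t-k$ and $t-k-\delta$. The remaining split primes form a set $\cA$ with $N\geq t/4$. Then choose disjoint $T,S\subseteq\cA$ of sizes $k$ and $k+u$.

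We first show that the datum produced by the first step is usually well distributed. Put $\Lambda=a(H[p])\subseteq\F_p^{\cA}$ and $\kappa=|H[p]|/p^N$. By \eqref{size}, $\kappa$ is a positive integer, and $|\Lambda^\perp|=p^r/\kappa$. For every $x\in\F_p^{\cA}$,
$$
|\{h\in H[p]:a(h)=x\}|=\kappa\sum_{y\in\Lambda^\perp}e_p(x\cdot y).
$$
By Proposition~\ref{mom-cl}, the left side has mean $1$ if $x\neq0$ and mean $2$ if $x=0$. Average over the $N^2$ differences $x$ of two standard basis vectors. We find that
$$
\Delta^*=(\kappa-1)+\kappa\sum_{0\neq y\in\Lambda^\perp}\beta(y)^2
$$
has mean $1/N$. Call the datum \emph{good} if it satisfies \eqref{good} and $\Delta^*\leq\theta$. By Lemma~\ref{datum}(1) and Markov's inequality, for large $t$ the limiting upper probability of a bad datum is less than $\varepsilon^2/2$, in each family and for each partition. There are finitely many of these. Hence, outside a further set of fields of upper density at most $\varepsilon/2$, the first step produces a good datum with probability at least $1-\varepsilon$.

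Fix a good datum. Then $\kappa=1$, $\dim\Lambda^\perp=r$, and the nonzero elements of $\Lambda^\perp$ have bias at most $\sqrt\theta$. The argument of Lemma~\ref{datum}(2) thus applies to the coordinate forms on $\Lambda^\perp$ as well. Choosing two sets independently, we find disjoint $U_1,U_2\subseteq\cA$ of size $r$ such that $U_1$ satisfies \eqref{markov} and the maps
$$
\Lambda^\perp\to\F_p^{U_1},\qquad (b_v)_{v\in U_2}\colon V_\emptyset\to\F_p^{U_2}
$$
are bijective. Consider
$$
\Phi=\bigl((b_v)_{v\in U_2},(a_v)_{v\notin U_1}\bigr)\colon H\to R^{N}.
$$
Let $h\in H[p]$ lie in its kernel. Then $a(h)$ is supported on $U_1$ and orthogonal to $\Lambda^\perp$, so it vanishes. Thus $h\in V_\emptyset$, and the choice of $U_2$ gives $h=0$. Therefore $\Phi$ is injective, and it is bijective by \eqref{size}.

Put $\cA'=\cA\setminus(U_1\cup U_2)$. The map $\Phi$ identifies the submodule on which $a_v=0$ for all $v\in U_2$ with $R^{U_2\sqcup\cA'}$. Let $A$ be the matrix of the forms $(a_v)_{v\in U_1}$ and $(b_v)_{v\in\cA'}$ on this submodule. For disjoint $S,T\subseteq\cA'$, the group \eqref{pic} is
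$$
\ker A[U_1\cup S,U_2\cup T].
$$

Identify both $U_1$ and $U_2$ with a set $B$. We check that $A$ is quasirandom. A nonzero vector $x\in\F_p^{U_2\sqcup\cA'}$ corresponds to a nonzero $h\in H[p]$, with $b_v(h)=(\bar Ax)_v$ for $v\in\cA'$. If $x$ is supported on $U_2\cup\{v,v'\}$, then $h\in V_{U_1\cup\{v,v'\}}$. Passing from $\cA$ to $\cA'$ changes a bias by $O(r/N)$. Hence \eqref{markov} gives both conditions on the columns, with bound $O_{r_0}(\theta)$. For the rows, each nonzero vector of $\F_p^{U_1}$ extends to some $y\in\Lambda^\perp$, and the relation $y\cdot a(h)=0$ gives
$$
\sum_{i\in U_1}y_i\bar A_{iv}=-y_v\qquad(v\in\cA').
$$
The squared bias of this combination is again $O_{r_0}(\theta)$. So $A$ is $\eta$-quasirandom if $\theta$ is small enough.

In the second step, $S$ and $T$ avoid $U_1\cup U_2$ with probability at least $1-\varepsilon$. On this event Proposition~\ref{quasi}(1) applies, and the theorem follows.
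\end{proof}

\section{Selmer groups of elliptic curves}\label{sec-sel}
\noindent
Let $p\in\{3,5\}$. We discard the curves with $E(\Q)[p]\neq0$, which have density zero. For the others, $H^1(\Q,E[p])=H^1(\Q,E[p^\ell])[p]$.

Let $v$ be admissible and put $W_v=H^1(\Q_v,E[p^\ell])$. Local duality gives a perfect symmetric pairing on $W_v$ with values in $R$. The Kummer image is its own annihilator and is isomorphic to $E(\F_v)\otimes R\simeq R$. Choose a generator $f_v$ of it. Since $p$ is odd, there is a unique $g_v$ with $\langle f_v,g_v\rangle=1$ and $\langle g_v,g_v\rangle=0$. These two elements form a basis, and $Rg_v$ is the transverse subgroup. We write the elements of $W_v$ as $a_vg_v+b_vf_v$.

The module $W_v$ and its pairing depend only on the equation of $E$ modulo $v$, and we choose $f_v$ to depend only on this as well. The natural map $H^1(\Q_v,E[p])\to W_v[p]$ is injective, because $pE(\Q_v)[p^\ell]=E(\Q_v)[p^{\ell-1}]$. It is bijective, since both groups have order $p^2$. By compatibility of the Weil pairings, the local pairing for $E[p]$ is $a_vb_v'+a_v'b_v$ in the resulting coordinates over $\F_p$.

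Let $\cP$ be a finite set of primes greater than $5$, and let $\cA=\cA(E)$ be the subset of those admissible for $E$. Let $H\subseteq H^1(\Q,E[p^\ell])$ be defined by the Kummer conditions outside $\cA$. With the coordinates $a_v$ and $b_v$, this is a datum. By Poitou--Tate duality, the image of $H$ in $\bigoplus_{v\in\cA}W_v$ is its own annihilator. Hence
\begin{equation}\label{PT}
|H|\geq|R|^N,\qquad a(h)\cdot b(h)=0\ \text{ in }R\quad(h\in H).
\end{equation}
The reciprocity law for $E[p]$ gives moreover
\begin{equation}\label{recip}
a(h)\cdot b(h')+a(h')\cdot b(h)=0\ \text{ in }\F_p\qquad(h,h'\in H[p]).
\end{equation}

We need an analogue of Proposition~\ref{mom-cl}, and an upper bound will suffice. It is not a direct consequence of \cite{BS3,BS5}, since most classes in $H[p]$ have nontrivial period-index obstruction and so have no model in $\mathbb P^{p-1}$. We count them on pure inner forms \cite{BGW}, in the adelic language of \cite{Po}.

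\begin{proposition}\label{mom-sel}
There is a constant $C$, independent of $\cP$, and there are numbers $\nu(\cA)\geq0$ for $\cA\subseteq\cP$, with sum at most $C$, such that the following holds. For all $x,y\in\F_p^{\cA}$, the upper limit of the mean over $E$ of
$$
1_{\cA(E)=\cA}\cdot|\{0\neq h\in H[p]:(a(h),b(h))=(x,y)\}|
$$
is at most $\nu(\cA)p^{-|\cA|}$.
\end{proposition}
\begin{proof}
For $p=3$, let $G=\mathrm{PGL}_3$ act on the space $V$ of ternary cubic forms. For $p=5$, let $G=(\mathrm{SL}_5\times\mathrm{SL}_5)/\mu_5$ act on the space $V$ of quintuples of alternating $5\times5$ matrices, with $\mu_5$ embedded by $\zeta\mapsto(\zeta,\zeta^{-2})$. We use the integral models of \cite{BS3,BS5}, and the measures given by their invariant volume forms. In both cases $\dim V=\dim G+2$. The invariants define a map $\pi\colon V\to\A^2$ such that the curve attached to $X\in V$ has Jacobian $E_{\pi(X)}$, and the height of $\pi(X)$ is homogeneous of degree $\frac65\dim V$. Weierstrass models give a polynomial section $\sigma$ of $\pi$. We use the following results from \cite{BS3,BS5}; the integrality assertion in (a) is due to Cremona, Fisher and Stoll \cite{CFS} and to Fisher \cite{Fi}.
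\begin{itemize}
\item[(a)] In characteristic $0$ or greater than $5$, the fibre over a nonsingular $z$ is one geometric orbit, and $\sigma(z)$ has stabilizer $E_z[p]$. Kummer classes have trivial image in $H^1(\cdot,G)$. If $z\in\Z_v^2$, the corresponding $G(\Q_v)$-orbits meet $V(\Z_v)$.
\item[(b)] The map $(g,z)\mapsto g\sigma(z)$ has constant Jacobian $\mathcal J\in\Q^\times$.
\item[(c)] We have $G(\A_f)=G(\Q)G(\widehat\Z)$. Let $\varphi\geq0$ be locally constant and $G(\widehat\Z)$-invariant on $V(\widehat\Z)$. Sum $\varphi$ over the $G(\Z)$-orbits in $V(\Z)$ which are nonsingular, have height less than $Y$, and represent a nonzero class. The result is $(C_1\int\varphi+o(1))Y^{5/6}$, where $C_1$ depends only on $p$.
\end{itemize}

A cocycle $c$ with values in $G$ over a field $F$ defines a twisted pair $(G^c,V^c)$, which inherits $\pi$ and the volume forms. The $G^c(F)$-orbits in $V^c(F)$ above a nonsingular $z$ correspond to the classes of $H^1(F,E_z[p])$ with image $[c]$, and their stabilizers are isomorphic to $E_z(F)[p]$ \cite{BGW}.

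For $F=\Q$ or one of its completions, $H^1(F,G)$ injects into $\mathrm{Br}(F)[p]$, since reduced norms of algebras of odd degree are surjective. So a class over $\Q$ is determined by its localizations. If it is nontrivial, then $G^c$ is isogenous to a product of norm one groups of division algebras, and $G^c(\Q)\backslash G^c(\A)$ is compact. Its Tamagawa volume is $p$, by Ono's formula \cite{On}.

\smallskip
\emph{Local test functions.} Fix $\cA$, $x$ and $y$. Let $v\in\cA$ and let $z_0\in\Z_v^2$ have admissible reduction. The coordinates $(x_v,y_v)$ define a class in $H^1(\Q_v,E_{z_0}[p])$, represented by a point of some twist $V^{c_v}(\Q_v)$. Choose a local analytic section $\sigma_v$ of $\pi$ through this point. Fibres of finite \'etale maps are locally constant in the $v$-adic topology. Hence, on a small compact open neighbourhood $D_v$ of $z_0$, the point $\sigma_v(z)$ still represents the class with coordinates $(x_v,y_v)$.

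Shrink $D_v$, and take a compact open subgroup $K_v\subseteq G^{c_v}(\Q_v)$, so that $(g,z)\mapsto g\sigma_v(z)$ is injective on $K_v\times D_v$. This map has Jacobian $\mathcal J$, as one sees from (b) over an extension of $\Q_v$. Let $\varphi_v$ be the indicator function of its image, divided by $p\vol(K_v)$. The stabilizers have order $p$, so
$$
\int_{G^{c_v}(\Q_v)}\varphi_v(g\sigma_v(z))\,dg=1\quad(z\in D_v),\qquad \int\varphi_v=\frac{|\mathcal J|_v\vol(D_v)}p.
$$
The set of $z\in\Z_v^2$ with admissible reduction can be partitioned into finitely many such $D_v$. Let $\rho_v$ be its volume.

For $v\notin\cP$, let $\varphi_v$ be the indicator function of $V(\Z_v)$ divided by $\vol G(\Z_v)$. For $v\in\cP\setminus\cA$, restrict this function to the points whose invariants do not have admissible reduction. By (a), the orbital integrals are at least $1$ on the orbits which concern us. By Lang's theorem, each nonsingular fibre of $\pi$ over $\F_v$ has $|G(\F_v)|$ points. Therefore
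$$
\int\varphi_v=\frac1{\vol G(\Z_v)}-\rho_v\qquad(v\in\cP\setminus\cA).
$$

\smallskip
\emph{The global count.} Fix one $D_v$ for each $v\in\cA$. Let $\mathcal N(Y)$ be the number of pairs $(E_z,h)$ to be counted, with height less than $Y$ and $z\in D_v$ for $v\in\cA$. They all have the same class $[c]\in H^1(\Q,G)$, which is $[c_v]$ at $v\in\cA$ and trivial elsewhere. Identify the completions of $(G^c,V^c)$ with the local pairs above, integrally at almost all primes, and put $\varphi=\prod\varphi_v$. Distinct pairs give distinct $G^c(\Q)$-orbits, with trivial stabilizers, on which the orbital integral of $\varphi$ is at least $1$. We claim that
\begin{equation}\label{count}
\limsup_{Y\to\infty}Y^{-5/6}\mathcal N(Y)\leq C_2\int\varphi,
\end{equation}
where $C_2$ depends only on $p$.

Suppose that $[c]$ is trivial, and put $\varphi^\natural(X)=\int_{G(\widehat\Z)}\varphi(gX)\,dg$. Since $G(\A_f)=G(\Q)G(\widehat\Z)$, the orbital integral on a rational orbit with trivial stabilizer is the sum of $\varphi^\natural$ over the $G(\Z)$-orbits which it contains. Multiply by a positive integer $q$ to bring the support into $V(\widehat\Z)$, and apply (c). This multiplies $Y^{5/6}$ by $q^{\dim V}$ and the integral by $q^{-\dim V}$. As $\int\varphi^\natural\leq\int\varphi$, we obtain \eqref{count}.

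Suppose that $[c]$ is nontrivial. Since $p$ is odd, each nonsingular real fibre is the orbit of $\sigma(z)$. Hence there is a ball in $V(\R)$, depending only on $p$, whose indicator function has orbital integral at least $1$ at every nonsingular point of height at most $1$. Let $\varphi_{\infty,Y}$ be the indicator function of its dilate adapted to height $Y$. Its integral is a constant times $Y^{5/6}$. Unfolding gives
$$
\mathcal N(Y)\leq\int_{G^c(\Q)\backslash G^c(\A)}\ \sum_{X\in V^c(\Q)}(\varphi_{\infty,Y}\otimes\varphi)(g^{-1}X)\,dg.
$$
The inner sum is a weighted count of lattice points in an expanding ellipsoid. It is asymptotic to $\int\varphi_{\infty,Y}\int\varphi$, uniformly for $g$ in a compact set. The quotient is compact of volume $p$, so \eqref{count} follows.

Finally, sum \eqref{count} over the sets $D_v$, and divide by the number of curves, which is $\gg Y^{5/6}$. The products of the $|\mathcal J|_v$ are bounded, and $\vol G(\Z_v)=1+O(v^{-2})$. We obtain the required bound with
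$$
\nu(\cA)=C_3\prod_{v\in\cA}\rho_v\prod_{v\in\cP\setminus\cA}\Bigl(\frac1{\vol G(\Z_v)}-\rho_v\Bigr).
$$
These numbers have sum $C_3\prod_{v\in\cP}\vol G(\Z_v)^{-1}$, which is bounded independently of $\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sel}]
Again it is enough to obtain $3\varepsilon$-closeness. Choose $r_0$ with $(C+1)p^{-r_0}<\varepsilon^2/2$. Choose $k$ and $\eta$ so that Proposition~\ref{quasi}(2) holds for both $k$ and $k+1$, and then choose $\theta$ sufficiently small. Let $\cP$ be the set of primes greater than $5$ dividing $M$.

A prime $v>5$ of good reduction is admissible if Frobenius acts on $E[p^\ell]$ by a conjugate of $\left(\begin{smallmatrix}1&1\\0&v\end{smallmatrix}\right)$. By the Chebotarev theorem for the modular curve of level $p^\ell$ over $\F_v$ (see \cite{Ho}), the numbers $\rho_v$ are thus bounded away from $0$ for large $v$. Admissibility at different primes is given by independent congruence conditions. So, for any $N_0$, the density of the curves with $|\cA(E)|<N_0$ tends to $0$ as $\omega(M)\to\infty$.

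For a curve with $|\cA(E)|\geq N_0>k$, we choose $m$ in two steps. First choose a uniform divisor $m_0$ of $M$. Then choose independently a uniform subset $T$ of $\cA$, of size $k$ or $k+1$ with equal probabilities. Let the set of prime factors of $m$ be the symmetric difference of $T$ and that of $m_0$. Then $m$ is uniform. Exchange the names of $a_v$ and $b_v$ for $v\mid m_0$. This affects neither \eqref{PT}, nor \eqref{recip}, nor Proposition~\ref{mom-sel}, and now
\begin{equation}\label{selT}
\sel^m_{p^\ell}(E)=\{h\in H:a_v(h)=0\text{ for }v\notin T,\ b_v(h)=0\text{ for }v\in T\}.
\end{equation}

Fix $m_0$. Apply Lemma~\ref{datum}(1) and sum over the sets $\cA$ of size at least $N_0$. On these curves, the limiting upper means of $p^r-1$ and of $\Delta_{r_0+2}$ are at most $C$ and $Cp^{r_0+2}/N_0$. Take $N_0$, and then $\omega(M)$, large. The curves for which $|\cA(E)|<N_0$ or \eqref{good} fails then have upper density less than $\varepsilon^2$, for each $m_0$. Consequently, outside a set of curves of upper density at most $\varepsilon$, condition \eqref{good} holds for a proportion at least $1-\varepsilon$ of the $m_0$.

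Fix such a curve and such an $m_0$. By Lemma~\ref{datum}(2), there is $U\subseteq\cA$ satisfying \eqref{markov} for which $(b_v)_{v\in U}$ is bijective on $V_\emptyset$. This set plays the role of a core vertex in the sense of \cite{MR}. Consider
$$
\Phi=\bigl((b_v)_{v\in U},(a_v)_{v\notin U}\bigr)\colon H\to R^{\cA}.
$$
If $h\in H[p]$ lies in the kernel, then \eqref{recip} gives $\sum_{v\in U}a_v(h)b_v(h')=0$ for all $h'\in V_\emptyset$. Hence $a(h)=0$, so $h\in V_\emptyset$, and therefore $h=0$. By \eqref{PT}, $\Phi$ is an isomorphism.

Let $A$ be the matrix of the complementary forms $\bigl((a_v)_{v\in U},(b_v)_{v\notin U}\bigr)$ in the coordinates $\Phi$. It is alternating by \eqref{PT}. Put $B=U$ and $\cA'=\cA\setminus U$. For $T\subseteq\cA'$, the group \eqref{selT} is
$$
\ker A[U\cup T,U\cup T].
$$
A nonzero vector $x\in\F_p^{\cA}$ supported on $U\cup\{v,v'\}$ corresponds to a nonzero element $h$ of $V_{U\cup\{v,v'\}}$, and $b(h)$ agrees with $\bar Ax$ on $\cA'$. As in the previous section, \eqref{markov} gives the conditions of quasirandomness on the columns, with bound $O_{r_0}(\theta)$. The condition on the rows follows because $A$ is alternating. So $A$ is $\eta$-quasirandom for small $\theta$.

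For either size, $T$ avoids $U$ with probability at least $1-\varepsilon$. We conclude by Proposition~\ref{quasi}(2), since the sizes $k$ and $k+1$ give the two values of $\delta$.
\end{proof}

\section{Remark on the classical local conditions}
\noindent
We have not proved Conjecture~\ref{conj-cl} or Conjecture~\ref{conj-sel}. The classical group is the kernel of one particular submatrix, while Proposition~\ref{quasi} describes a random one. For the same reason, we do not obtain a limiting law for any single prescribed $m$.

The mean alone cannot do so. For any $r\geq1$, a group which equals $(\Z/3\Z)^r$ with probability $1/(3^r-1)$, and is trivial otherwise, has the mean cardinality $2$ found by Davenport and Heilbronn. Our theorems show that no such behaviour can persist when the local conditions vary.

They also remove the explicit formulas from the conjectures. For $p=3$ and $p=5$, Theorem~\ref{th-sel} makes Conjecture~\ref{conj-sel} equivalent to a qualitative assertion: in the limit where first the height and then $\omega(M)$ tend to infinity, the law of $\sel_{p^\ell}(E)$ agrees with the average of the laws of the groups $\sel^m_{p^\ell}(E)$ over the divisors $m$ of $M$.

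\end{document}
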